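\documentclass{article}
\usepackage{geometry,amsmath,amssymb,amsthm,natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\rep}{\operatorname{rep}}
\newcommand{\opt}{\operatorname{opt}}
\newcommand{\borda}{\textsc{Mixed Borda Branching}}
\newcommand{\expo}{\textsc{Exponential Branching}}

\title{Ranked Delegations without Dictators:\\ An Optimal Scoring Rule for Liquid Democracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In liquid democracy with ranked delegations, a voter who does not vote herself ranks the people she trusts, and a delegation rule follows these rankings to a voter who does. Back-up delegations prevent votes from being lost. It has been open whether they also keep voting weight spread out, as an accurate majority vote requires.

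We answer this question for uniformly random rankings on arbitrary social networks, where each of the $n$ voters casts her vote with probability $p$. On networks of bounded degree, \borda{} can hand almost all weight to a constant number of voters as soon as $p=o(1/\log n)$. We introduce \expo, which replaces ranks by sorted exponential random variables. On \emph{every} network of maximum degree $\Delta$, with high probability it gives no voter more than $\Delta p^{-5/2}\operatorname{polylog} n$ votes. This yields a jury theorem on all bounded-degree networks down to turnout $n^{-2/5+o(1)}$. The exponent $2/5$ is optimal among rules that select a min-cost branching for independently drawn smooth scores. The main tool is an exact reciprocity law for min-cost branchings.
\end{abstract}

\section{Introduction}

Direct democracy asks every citizen to decide every question, and representative democracy asks a few to decide all of them. Liquid democracy leaves the choice to the individual. A voter either \emph{casts} her vote or \emph{delegates} it to someone she trusts, who may pass it on again. Such a chain can run into a cycle and never reach a casting voter. With \emph{ranked delegations} \citep{Brill}, every voter therefore submits an ordered list of delegates, and a \emph{delegation rule} decides which entries are used.

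\citet{US} showed that three natural axioms for such rules (anonymity, confluence and copy-robustness) become compatible once a vote may be split. Their rule, \borda, averages over all branchings with the smallest sum of ranks. They close by asking how ranked delegations fare from the \emph{epistemic} viewpoint, in which the purpose of a vote is to find the correct answer to a question.

In that setting, liquid democracy fails when a few voters collect too much weight \citep{KMP,CM}. One may hope that back-up delegations spread the weight. They could also do the opposite, since a vote that would have been lost in a cycle now travels on and joins others. For adversarial rankings nothing can be guaranteed: if all voters in a binary tree rank their parent first, and a fraction $o(1/\log n)$ of them, chosen at random, cast their vote, then following first choices leads almost everyone to the root. We therefore let rankings and turnout be random, and ask for guarantees that hold on every network.

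\paragraph{Our Contribution}
Let each voter cast with probability $p$, and otherwise rank her neighbors uniformly at random. We show that the concentration of weight depends drastically on how ranks are priced, and we find an optimal pricing.
\begin{itemize}
\item We introduce \expo{} (Section~\ref{sec:model}). A voter with $d$ delegates draws $d$ exponential random variables and uses the $j$-th smallest as the cost of her $j$-th choice. The rule selects the min-cost branching. It is anonymous and copy-robust, and each of its outcomes is confluent (Section~\ref{sec:axioms}).
\item Our main result (Theorem~\ref{thm:upper}) is that under this rule the largest voting weight is $O(\Delta p^{-5/2}\log^{7/2}n)$ with high probability, on every network of maximum degree $\Delta$. At constant turnout it is polylogarithmic on every regular network, sparse or dense.
\item Consequently, if competent voters are more likely to cast, ranked delegations do no harm and can turn a wrong majority into a correct one (Corollary~\ref{cor:jury}). This holds on all bounded-degree networks with turnout at least $n^{-2/5+o(1)}$.
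\item \borda{} has no such guarantee. There are bounded-degree networks on which, at turnout $1/\log^2 n$, it gives almost all weight to a constant expected number of voters (Theorem~\ref{thm:borda}). Under \expo, all weights on these networks are polylogarithmic.
\item The exponent is optimal. Below turnout $n^{-2/5-o(1)}$, the branching selected by \emph{any} smooth scoring rule has a dictator on some network of maximum degree $4$ (Theorem~\ref{thm:lower}).
\end{itemize}
The upper bound rests on an exact identity (Theorem~\ref{thm:recip}). It expresses the weight flowing \emph{into} a casting voter through the delegation chains leading \emph{away} from her neighbors. Statements marked ($\bigstar$) are proved in the appendix.

\paragraph{Related Work}
\emph{Epistemic liquid democracy.} \citet{KMP} and \citet{CM} prove that local delegation mechanisms can do harm. \citet{Berinsky} prove positive results for several random models in which anyone may delegate to anyone and votes in cycles are lost. Corollary~\ref{cor:jury} carries their confidence-based model over to ranked delegations, arbitrary networks and vanishing turnout. \citet{Chatterjee} give positive results for particular graph classes. \citet{Golz} minimize the largest weight centrally over unranked options, and analyze a preferential attachment model. For ranked delegations, \citet{Brill} compare the largest weight under different rules experimentally. We know of no earlier proven guarantee of the kind given here.

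\emph{Random branchings.} We use the algorithm of \citet{Fulk} in the form given by \citet{US}. Min-cost branchings with random costs were studied on infinite graphs by \citet{RS}, and on the complete graph by \citet{BR}, among others. Our moment bound follows the tree-graph method of \citet{AN}. Two further ideas come from random walks in random environments, as we explain in Section~\ref{sec:rwre}.

\section{Preliminaries}\label{sec:prelim}

A \emph{network} is a connected simple undirected graph on a set $V$ of $n\ge2$ voters, with maximum degree $\Delta$ and minimum degree $\Delta_{\min}$. We regard each edge as two opposite arcs and write $x\sim s$ for adjacency. For $X\subseteq V$, let $\delta^+(X)$ be the set of arcs leaving $X$, and let $d(X)=|\delta^+(X)|$.

\textbf{Branchings.} Given a nonempty set $T\subseteq V$ of \emph{sinks}, a \emph{branching} selects one outgoing arc for every voter outside $T$ without creating a cycle. Each arc $e$ has a cost $c(e)>0$. Costs are \emph{generic} if no nontrivial integer combination of them vanishes, and we assume this throughout the section. The min-cost branching is then unique. We write $\opt(T)$ for its cost, and $\rep_T(u)$ for the sink at the end of the path from $u$. In particular, $\rep_T(s)=s$ for $s\in T$.

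\textbf{Fulkerson's algorithm.} The algorithm maintains numbers $y(X)\ge 0$, initially zero. The \emph{reduced cost} of an arc $e$ is $c(e)-\sum_{X:\,e\in\delta^+(X)}y(X)$, and $e$ is \emph{tight} if this is zero. As long as some strongly connected component $X\subseteq V\setminus T$ of the tight arcs is left by no tight arc, the algorithm \emph{processes} $X$. That is, it raises $y(X)$ until an arc $e(X)\in\delta^+(X)$ becomes tight. We call $e(X)$ the \emph{exit} of $X$. Let $\F_T$ be the family of processed sets.

\begin{lemma}[\citealp{Fulk}; \citealp{US}, Section 5]\label{lem:fulk}
The output does not depend on the order in which sets are processed, and $\F_T$ is laminar. A branching has minimum cost if and only if it uses only tight arcs and leaves every $X\in\F_T$ exactly once. Hence $\opt(T)=\sum_{X\in\F_T}y(X)$.
\end{lemma}

\citet{US} state this for integer costs, but their proof does not use integrality.

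\textbf{Nests and routes.} The following objects record how the algorithm builds its sets. A \emph{nest} on a singleton is just that singleton. A nest on a larger set $X$ consists of a partition $X_1,\dots,X_k$ of $X$ with $k\ge2$, a nest on each part, and exits $e(X_i)$ leading from $X_i$ to $X_{i+1}$ (indices modulo $k$). Its \emph{members} are $X$ and the members of the smaller nests. Members other than $X$ are \emph{inner}.

A \emph{route} from $u\notin T$ to $T$ consists of nests on disjoint sets $X_1,\dots,X_k\subseteq V\setminus T$ with $u\in X_1$, together with exits leading from $X_i$ to $X_{i+1}$ for $i<k$, and from $X_k$ into $T$. For $u\in T$, the only route is the empty one, which ends at $u$.

A nest or route \emph{occurs} if processing those of its members that have an exit, from small to large, makes exactly the prescribed exits tight. This depends only on the costs of arcs whose tails lie in its members.

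\begin{lemma}[$\bigstar$]\label{lem:structure}
\begin{enumerate}
\item[(i)] $X\in\F_T$ if and only if $X\cap T=\emptyset$ and a nest on $X$ occurs. This nest is unique, and $y(X)$ and $e(X)$ do not depend on $T$.
\item[(ii)] Exactly one route from $u$ to $T$ occurs. Its sets $X_1,\dots,X_k$ are maximal in $\F_T$, and it ends at $\rep_T(u)$. The \emph{range} $R_T(u)=X_1\cup\dots\cup X_k$ consists of the non-sinks reachable from $u$ by tight arcs, and they all have the same representative as $u$.
\item[(iii)] If $\emptyset\ne S\subseteq T$, then $\rep_S(u)=\rep_S(\rep_T(u))$. Moreover, $\rep_T(u)\notin S$ if and only if $R_S(u)$ meets $T$.
\end{enumerate}
\end{lemma}

The \emph{depth} of a voter $v$ is
\begin{equation}\label{eq:depth}
\varphi_T(v)=\sum_{X\in\F_T:\,v\in X}y(X)=\opt(T)-\opt(T\cup\{v\}),
\end{equation}
where the second equality follows from Lemma~\ref{lem:fulk} and Lemma~\ref{lem:structure}(i). Any path from $v$ to $T$ leaves every set in this sum, and reduced costs are nonnegative. So $\varphi_T(v)$ is at most the cost of any such path.

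\textbf{Exploration.} The route of $u$ can be found by a walk. Start with the active set $\{u\}$ and process it. If its exit leads to a new voter, her singleton becomes active. If it leads back to an earlier set on the current path, merge the resulting cycle into a new active set. Repeat until a sink is discovered. Without sinks, the walk would discover all voters in an order determined by the costs. The range $R_T(u)$ is the part of this order that precedes the first sink.

\section{Liquid Democracy with Random Rankings}\label{sec:model}

Each voter belongs to the set $S$ of casting voters independently with probability $p$, the \emph{turnout}. Independently of this and of each other, the voters rank their neighbors uniformly at random. The rankings of casting voters are ignored. Given a branching with sinks $S$, the \emph{voting weight} $\pi_s$ of $s\in S$ is the number of voters whose path ends at $s$, including $s$ herself. We write $W=\max_s\pi_s$, with $W=n$ if $S=\emptyset$.

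\textbf{\borda.} The cost of an arc is its rank, and a min-cost branching is called a \emph{Borda branching}. The rule averages over all Borda branchings. It coincides with the \textsc{Random Walk Rule} \citep{US}.

\textbf{Scoring rules.} A \emph{scoring rule} specifies, for each $d$, a distribution on vectors $0<c_1<\dots<c_d$. Each voter with $d$ delegates independently draws such a vector and assigns cost $c_j$ to her $j$-th choice. The rule selects a min-cost branching. It is \emph{smooth} if each distribution has a density and $\Ex e^{ac_d}<\infty$ for some $a=a(d)>0$. Costs are then generic almost surely. Averaging over the draws gives the \emph{fractional version} of the rule.

\textbf{\expo.} This is the smooth scoring rule in which $c_1<\dots<c_d$ are $d$ independent exponential variables of rate $1$, sorted. It needs only the rankings and one min-cost branching computation. When rankings are uniformly random, the arc costs are \emph{independent exponential variables of rate $1$}.

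\section{Connection to Random Walks in Random Environments}\label{sec:rwre}

\textbf{Loop-contracting random walk.} For exponential costs, the exploration of Section~\ref{sec:prelim} is the loop-contracting random walk of \citet{RS}. The use of memorylessness in Lemma~\ref{lem:memoryless} is theirs.

\textbf{Dirichlet environments.} The \textsc{Random Walk Rule} follows an arc $e$ with probability proportional to $\varepsilon^{c(e)}$ and lets $\varepsilon\to0$. For exponential costs, this resembles a random walk in a Dirichlet environment with vanishing parameters. \citet{Sabot} showed that balanced Dirichlet environments are stable under time reversal, and combined this with a change of measure along a flow. \citet{ST} derived the stability by reversing cycles, and \citet{RSS} carried it over to a first passage percolation model. Theorem~\ref{thm:recip} and Lemma~\ref{lem:tail} adapt reversal and the change of measure to Fulkerson's algorithm. Our proofs are direct and use no result from these papers.

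\section{Reciprocity of \expo}\label{sec:recip}

In this section the sinks $T$ are fixed. Under $\Prob$, costs are independent exponentials of rate $1$. Under $\Prob_\lambda$, arc $e$ has rate $\lambda(e)$ instead, and we put $\lambda(Y)=\sum_{e\in\delta^+(Y)}\lambda(e)$.

\begin{lemma}\label{lem:memoryless}
Under $\Prob_\lambda$, a given nest or route occurs with probability $\prod_Y\lambda(e(Y))/\lambda(Y)$, where $Y$ ranges over the members that have an exit. Given that it occurs, these $y(Y)$ and the reduced costs of all arcs other than the exits are independent exponentials, with rates $\lambda(Y)$ and $\lambda(e)$, respectively.
\end{lemma}
\begin{proof}
Process the members from small to large. When $Y$ is processed, all earlier exits with tail in $Y$ lie inside $Y$. By induction, the reduced costs on $\delta^+(Y)$ are thus independent exponentials with their original rates. Their minimum $y(Y)$ has rate $\lambda(Y)$ and is attained at $e$ with probability $\lambda(e)/\lambda(Y)$, independently of its value. By memorylessness, subtracting it leaves the other reduced costs with the same joint law.
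\end{proof}

Reversing all arcs of a nest gives a nest with the same members: each cycle is traversed backwards, and the exit of an inner member becomes the reverse of the arc that entered it. Under $\Prob$, the probability in Lemma~\ref{lem:memoryless} is $\prod_Y 1/d(Y)$, which depends only on the members. This symmetry gives our main identity.

\begin{theorem}[Reciprocity]\label{thm:recip}
For every $s\in T$ and $v\notin T$,
\[
\Prob[\rep_T(v)=s]=\sum_{x\sim s}\Ex\big[\varphi_T(v)\,\mathbf 1\{v\in R_T(x)\}\big].
\]
Hence the expected weight of $s$ is $1+\sum_{x\sim s}\Ex\,\Phi_T(x)$, where $\Phi_T(x)=\sum_{v\in R_T(x)}\varphi_T(v)$.
\end{theorem}
\begin{proof}
Fix a set $X$ with $v\in X\subseteq V\setminus T$, and let $T'=T\cup X$. Consider an arc $(s,x)$ followed by a route from $x$ to $T'$ that ends in $X$. Reversing all arcs turns it into an arc $(w,x')\in\delta^+(X)$ followed by a route from $x'$ to $T'$ that ends at $s$. This is a bijection and preserves the members. By Lemmas~\ref{lem:structure}(ii) and~\ref{lem:memoryless},
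\begin{equation}\label{eq:bridge}
\sum_{x\sim s}\Prob[\rep_{T'}(x)\in X]=\sum_{(w,x')\in\delta^+(X)}\Prob[\rep_{T'}(x')=s].
\end{equation}
Call this number $b(X)$.

Now condition on the occurrence of a nest $\N$ on $X$. The exit $e(X)$ is uniform on $\delta^+(X)$, and $y(X)$ has mean $1/d(X)$. Both are independent of $\rep_{T'}$, which depends only on arcs with tails outside $T'$ and keeps its unconditional law.

By Lemma~\ref{lem:structure}(ii), $X$ is maximal in $\F_T$ and $\rep_T(v)=s$ exactly when the head $x'$ of $e(X)$ satisfies $\rep_{T'}(x')=s$. By the right side of \eqref{eq:bridge}, this has conditional probability $b(X)/d(X)$.

Next, let $I$ count the neighbors $x$ of $s$ with $v\in R_T(x)$. A range is a union of maximal sets of $\F_T$, so it contains $v$ if and only if it meets $X$. By Lemma~\ref{lem:structure}(iii), $R_T(x)$ meets $X$ if and only if $\rep_{T'}(x)\in X$. By the left side of \eqref{eq:bridge}, the conditional expectation of $y(X)\,I$ is also $b(X)/d(X)$. Therefore
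\[
\Prob[\N\text{ occurs},\ X\text{ is maximal},\ \rep_T(v)=s]=\Ex\big[\mathbf 1\{\N\text{ occurs}\}\,y(X)\,I\big].
\]
Summing over all $X$ and $\N$ gives $\Prob[\rep_T(v)=s]=\Ex[\varphi_T(v)I]$.
\end{proof}

To use this identity we must bound depths. Comparing with a shortest path bounds the depth by roughly the distance to $T$. A second reversal argument improves this to the square root of the distance.

\begin{lemma}\label{lem:tail}
If $v$ has distance $r\ge1$ from $T$, then $\Prob[\varphi_T(v)>t]\le\frac43\,e^{-t/(2\sqrt r)}$ for all $t\ge0$.
\end{lemma}
\begin{proof}
Fix a shortest path from $v$ to $T$ and let $\gamma=1/(2\sqrt r)$. Define rates $\lambda^\pm$ to be $1\pm\gamma$ on the arcs of the path, $1\mp\gamma$ on their reverses, and $1$ elsewhere. Write $\Prob_\pm$ for the corresponding measures. The path leaves a set $Y\subseteq V\setminus T$ once more than it enters it if $v\in Y$, and equally often otherwise. Hence
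\begin{equation}\label{eq:tilt}
\lambda^\pm(Y)=d(Y)\pm\gamma\,\mathbf 1\{v\in Y\}.
\end{equation}

Let $A$ be the event $\varphi_T(v)>t$. For a nest $\N$ on a set $X$ with $v\in X\subseteq V\setminus T$, let $Y_0\subset\dots\subset Y_j=X$ be the members containing $v$. Let $A_\N$ be the event that $\N$ occurs and $\sum_{i<j}y(Y_i)\le t<\sum_{i\le j}y(Y_i)$. These events partition $A$. By Lemma~\ref{lem:memoryless},
\[
\Prob_\lambda[A_\N]=\prod_{Y\text{ inner}}\lambda(e(Y))\prod_{Y\text{ inner},\,v\notin Y}\frac1{\lambda(Y)}\int\exp\Big(-\sum_{i=0}^j\lambda(Y_i)t_i\Big)\,dt_0\cdots dt_{j-1},
\]
where the integral ranges over $t_0,\dots,t_j\ge0$ with sum $t$. By \eqref{eq:tilt},
\[
\Prob_\pm[A_\N]=e^{\mp\gamma t}\,M(\N)\prod_{Y\text{ inner}}\lambda^\pm(e(Y)),
\]
where $M(\N)$ depends only on $t$ and the members of $\N$. Reversing $\N$ preserves $M(\N)$ and exchanges the products for $\lambda^+$ and $\lambda^-$. Summing over $\N$ yields $\Prob_+[A]=e^{-2\gamma t}\,\Prob_-[A]\le e^{-2\gamma t}$.

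It remains to return to $\Prob$. For one arc of rate $1\pm\gamma$, the likelihood ratio of rate $1$ has second moment $1/(1-\gamma^2)$. There are $2r$ such arcs, so the Cauchy--Schwarz inequality gives
\[
\Prob[A]\le\Prob_+[A]^{1/2}(1-\gamma^2)^{-r}\le\frac{e^{-\gamma t}}{1-r\gamma^2}=\tfrac43\,e^{-\gamma t}.\qedhere
\]
\end{proof}

\section{Voting Weights under \expo}\label{sec:upper}

Put $m=\lceil 4\ln n/p\rceil$, and let $\iota=\min\{d(Y)/|Y|:1\le|Y|\le m\}$ be the expansion of small sets. When $m<n$, the order in which the exploration discovers voters is independent of $S$, and so
\begin{equation}\label{eq:range}
\Ex|R_{S\cup U}(x)|\le 1/p,\qquad \Prob[\,|R_{S\cup U}(x)|\ge m\,]\le(1-p)^m\le n^{-4}
\end{equation}
for every voter $x$ and every fixed nonempty $U\subseteq V$. We first bound how many voters a fixed set attracts.

\begin{lemma}\label{lem:attract}
Suppose that $m<n$. For every nonempty $U\subseteq V$,
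\[
\sum_{u\in V}\Prob[\rep_{S\cup U}(u)\in U]\le\Lambda|U|,\qquad\text{where}\quad \Lambda=2+\Delta\min\Big\{\frac{8\sqrt m\ln n}{p}+2,\ \frac2{\iota p}\Big\}.
\]
\end{lemma}
\begin{proof}
Let $T=S\cup U$. By Theorem~\ref{thm:recip}, applied conditionally on $S$, the sum equals $|U|+\sum_{s\in U}\sum_{x\sim s}\Ex\,\Phi_T(x)$. We bound $\Ex\,\Phi_T(x)$ in two ways.

First let $\tau=8\sqrt m\ln n$. Then $\Phi_T(x)\le\tau|R_T(x)|+\sum_v(\varphi_T(v)-\tau)^+$. If $v$ has distance $r\ge1$ from $T$, Lemma~\ref{lem:tail} bounds the conditional mean of $(\varphi_T(v)-\tau)^+$ by $3\sqrt r\,e^{-\tau/(2\sqrt r)}$. This is always at most $3\sqrt n$, and at most $3\sqrt n\,n^{-4}$ if $r\le m$. At least $m$ voters lie within distance $m$ of $v$, so $\Prob[r>m]\le n^{-4}$. With \eqref{eq:range} we get $\Ex\,\Phi_T(x)\le\tau/p+6n^{-5/2}\le\tau/p+2$.

Second, $\Phi_T(x)=\sum_Y|Y|\,y(Y)$, summed over the at most $2|R_T(x)|$ members of the route of $x$. Given $S$ and the route, its mean is $\sum_Y|Y|/d(Y)$ by Lemma~\ref{lem:memoryless}. This is always at most $2n^2$, and at most $2|R_T(x)|/\iota$ if $|R_T(x)|\le m$. By \eqref{eq:range}, $\Ex\,\Phi_T(x)\le 2/(\iota p)+2n^{-2}$. As $2\Delta n^{-2}\le1$, the lemma follows.
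\end{proof}

\begin{theorem}\label{thm:upper}
There is an absolute constant $C$ such that, for every network and every $p\in(0,1]$, with probability at least $1-2/n$, \expo{} satisfies
\begin{enumerate}
\item[(i)] $W\le C\,\Delta\,p^{-5/2}\ln^{7/2}n$,
\item[(ii)] $W\le C\,(\Delta/\iota)\,p^{-2}\ln^2n$,
\item[(iii)] $W\le C\,(\Delta/\Delta_{\min})\,p^{-7/2}\ln^{9/2}n$.
\end{enumerate}
\end{theorem}
\begin{proof}
Note that $\iota\le\Delta_{\min}\le\Delta$. If $m\ge n$, all three bounds exceed $n$ for large $C$, so assume $m<n$. Let $\bar R(u)=R_S(u)\cup\{\rep_S(u)\}$, and let $\mathcal G$ be the event that $S\ne\emptyset$ and $|\bar R(u)|\le m$ for all $u$. If $\mathcal G$ fails, then the first $m$ voters of some exploration all delegate. This has probability at most $n^{-3}$.

Let $A(u_1,\dots,u_j)$ be the event that $S\neq\emptyset$, that the voters $u_1,\dots,u_j$ have the same representative, and that $|\bar R(u_i)|\le m$ for each $i$. Split this event according to the set $U=\bigcup_i\bar R(u_i)$, which has size at most $jm$. Each part is determined by the casting decisions in $U$ and the costs of arcs with tails in $U$.

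On the part belonging to $U$, a further voter $u$ can have the same representative only if $\rep_{S\cup U}(u)\in U$, by Lemma~\ref{lem:structure}(iii). That event is determined by the remaining decisions and costs, so it is independent of the part. Lemma~\ref{lem:attract} now gives
\[
\sum_{u\in V}\Prob[A(u_1,\dots,u_j,u)]\le jm\Lambda\;\Prob[A(u_1,\dots,u_j)].
\]
The sum $\sum_s\pi_s^j$ counts the $j$-tuples of voters with a common representative. By induction,
\[
\Ex\big[W^j\,\mathbf 1_{\mathcal G}\big]\le n\,(j-1)!\,(m\Lambda)^{j-1}\le n\,(jm\Lambda)^j.
\]
Take $j=\lceil\ln n\rceil$. By Markov's inequality, the probability that $\mathcal G$ holds and $W>e^2jm\Lambda$ is at most $ne^{-2j}\le1/n$. The two bounds on $\Lambda$ give (i) and (ii).

If $\Delta_{\min}\ge2m$, then $\iota\ge\Delta_{\min}/2$, and (iii) follows from (ii). Otherwise $\Delta\le2m\Delta/\Delta_{\min}$, and (iii) follows from (i).
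\end{proof}

Some dependence on the degrees is necessary, since in a star all delegating voters share one representative. As $W\le n$, the three bounds also hold for $\Ex W$. By convexity, they then hold for the expected largest weight in the fractional version.

\paragraph{A Jury Theorem.} Consider the confidence-based model of \citet{Berinsky}. Voters have independent, identically distributed competences $\xi_v\in[0,1]$ with mean $\mu$. Voter $v$ casts with probability $g(\xi_v)$, where $g$ is nondecreasing, and her vote is correct with probability $\xi_v$. The turnout is $p=\Ex\,g(\xi_v)$. A casting voter is correct with probability $\mu^*=\Ex[\xi_v\,g(\xi_v)]/p$, which is at least $\mu$. We allow $g$ to depend on $n$, but keep $\mu$ and $\mu^*$ fixed.

\begin{corollary}\label{cor:jury}
Consider any sequence of networks for which one of the bounds in Theorem~\ref{thm:upper} is $o(n)$. For instance, the degrees may be bounded with $p\ge n^{-2/5}\ln^2n$. Under \expo{} or its fractional version, the share of voting weight cast for the correct answer converges in probability to $\mu^*$.
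\end{corollary}
\begin{proof}
Given $S$ and the costs, the casting voters are correct independently with probability $\mu^*$. So the share has conditional mean $\mu^*$ and conditional variance at most $\sum_s\pi_s^2/n^2\le W/n$. Since $\Ex W=o(n)$, it converges to $\mu^*$ in $L^2$. The share in the fractional version is a conditional expectation of this share, so it converges too.
\end{proof}

Under direct democracy the share converges to $\mu$. If $\mu>1/2$, both systems therefore decide correctly with probability tending to $1$. If $\mu<1/2<\mu^*$, only liquid democracy does.

\section{Lower Bounds}\label{sec:lower}

Rank costs treat voters of different degrees unequally. Overruling a voter with hundreds of neighbors is expensive, while overruling a voter with three neighbors costs at most $2$. This lets an undirected network act as a funnel, even though all rankings are random.

\begin{theorem}\label{thm:borda}
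Let $n^{-1/2}\le p=o(1/\ln n)$. For infinitely many $n$ there are a network of maximum degree $514$ and a set $K\subseteq S$, determined by $S$, with $\Ex|K|\le1024$ and the following property. With probability $1-o(1)$, every Borda branching assigns all but $o(n)$ voters to $K$. The same then holds for the weight assigned by \borda.
\end{theorem}
\begin{proof}
Let $k=512$. Start with a rooted tree of \emph{hubs}: a complete binary tree of height $H$ with root $b^0$, and above it a path $b^1,\dots,b^L$ with $L=\lfloor2^H/H\rfloor$. Replace the edge between each hub $b$ and its parent by the \emph{fan} of $b$. This is a complete binary tree with $k$ leaves. All its leaves are adjacent to $b$, and its root is adjacent to the parent of $b$. The \emph{block} of $b$ consists of $b$ and its fan, and has $2k$ voters. Fan voters have degree at most $3$, and hubs have degree at most $k+2$. We have $n=\Theta(2^H)$, and all but $o(n)$ voters lie in blocks of hubs of the binary tree.

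Since $pL\to\infty$, with probability $1-o(1)$ some $b^i$ with $i\ge1$ casts. Take the smallest such $i$. Let $K$ consist of $b^i$ and the casting voters in the fans of $b^0,\dots,b^{i-1}$, and let $K=\emptyset$ if there is no such $i$. Then $\Ex|K|\le1+(2k-1)p\cdot p^{-1}=2k$. From now on we assume that $i$ exists.

A \emph{chain} is a sequence of hubs $b_0,\dots,b_j$ with $j\ge1$ and $b_0\ne b^L$, each a child of the previous one. Its \emph{price} is the sum, over $l<j$, of the rank that $b_l$ gives to the root of the fan of $b_{l+1}$. The chain is \emph{suspicious} if its price is at most $23j$ and the block of $b_j$ contains a casting voter. The $j$ ranks are independent, and each is uniform on at least $k$ values. So a chain is suspicious with probability at most
\[
2kp\binom{23j}{j}k^{-j}\le2kp\,(23e/k)^j\le2kp\,8^{-j}.
\]
Call a hub \emph{bad} if it lies on a suspicious chain or its block contains a casting voter. A hub lies on at most $(j+1)2^j$ chains of length $j$. It is therefore bad with probability at most $2kp\,(1+\sum_{j\ge1}(j+1)4^{-j})\le4kp$.

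\emph{Claim: in every Borda branching, the path from a hub $b$ of the binary tree that is not bad passes through the parent of $b$.} If $b$ points into its own fan, this is clear, because the fan has no casting voter and the path cannot return to $b$. Otherwise $b$ points into the fan of a child. Extend this to a maximal chain $b_0,\dots,b_j$ in which each $b_l$ with $l<j$ points into the fan of $b_{l+1}$. As $b^i$ casts, $b_0$ lies strictly below $b^i$. The path from $b_{j-1}$ enters the block of $b_j$ and cannot leave it, so this block contains a casting voter.

Now modify the branching. For each $l<j$, let $b_l$ use her best arc into her own fan, which has rank at most $3$. Let the at most $10$ fan voters between that leaf and the parent of $b_l$ point upwards, stopping at a casting voter if there is one. Each of them raises her cost by at most $2$. From any modified voter, the new arcs lead to a casting voter or to the parent of $b_0$. By maximality of the chain, the path of that parent does not enter the fan of $b_0$, so it contains no modified voter. We thus obtain a branching, and its cost exceeds the old cost by at most $23j$ minus the price of the chain. By optimality the chain is suspicious. Hence $b$ is bad, a contradiction that proves the claim.

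Suppose that neither $b$ nor any of its ancestors in the binary tree is bad. By the claim, the path from $b$ passes through $b^0$ and then $b^1$. It can neither return to $b^0$ nor pass $b^i$, so it ends in $K$. The voters in the fan of $b$ reach $b$ or its parent, so they are assigned to $K$ as well. The expected fraction of hubs of the binary tree for which the supposition fails is at most $4kp(H+1)=o(1)$. Markov's inequality completes the proof.
\end{proof}

By Jensen's inequality, all voters in $K$ are wrong with probability at least $(1-\mu^*)^{1024}$. So for $\mu^*<1$ the error probability of \borda{} stays bounded away from zero on these networks, even when direct democracy is almost certainly correct.

It is natural to ask whether other scores could improve on \expo. Up to logarithmic factors, smooth scores cannot.

\begin{theorem}[$\bigstar$]\label{thm:lower}
Fix a smooth scoring rule and let $n^{-1/2}\le p=o(n^{-2/5}/\ln^2n)$. For infinitely many $n$ there is a network of maximum degree $4$ on which, with probability $1-o(1)$, the selected branching has $W=(1-o(1))n$.
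\end{theorem}

The network is a random cubic graph on $q^4$ voters, with $q^3$ paths of length $q^2$ attached. If $p$ is well below $q^{-2}$, two explorations in the cubic graph meet before either finds a casting voter, by the birthday paradox. The paths hold almost all of the $n\approx q^5$ voters, but they are rarely explored deeply enough to matter.

\section{Axiomatic Analysis}\label{sec:axioms}

Scoring rules are defined on every delegation graph with strict rankings, and Lemmas~\ref{lem:fulk} and~\ref{lem:structure} do not use that arcs come in opposite pairs. A fractional rule is \emph{anonymous} if it commutes with renaming the voters. It is \emph{copy-robust} if, when a delegating voter decides to cast, the total weight of that voter and her former representatives does not change. A non-fractional outcome is \emph{confluent} if its delegation paths form a branching \citep{Brill,US}.

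\begin{proposition}
Every outcome of a smooth scoring rule is confluent, and the fractional version of the rule is anonymous and copy-robust.
\end{proposition}
\begin{proof}
Every outcome is a branching, and the law of the costs does not depend on names. Suppose that $v$ decides to cast, and keep the draws of all other voters. By Lemma~\ref{lem:structure}(iii), each voter either keeps her representative or moves from $\rep_S(v)$ to $v$. Almost surely, $\rep_S(v)$ is a representative of $v$ in the fractional version. Taking expectations gives copy-robustness.
\end{proof}

\citet{US} also define confluence for fractional assignments. We do not claim that the fractional version satisfies that condition.

\section{Concluding Remarks}

Back-up delegations do not spread voting weight by themselves. With random rankings on bounded-degree networks, rank costs can concentrate almost all weight at turnout $o(1/\log n)$. Exponential costs keep it spread out down to turnout $n^{-2/5+o(1)}$, and no smooth scores go further.

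Three questions remain. First, we do not know whether \expo{} is, up to shifts and scaling of the costs, the only smooth scoring rule that works at polynomially small turnout. Second, Theorem~\ref{thm:lower} concerns the selected branching, and the fractional version may tolerate even lower turnout. Third, competence affects turnout in our model but not the rankings. Rankings that favor competent neighbors break the symmetry behind Theorem~\ref{thm:recip} and would need a new argument.

\appendix
\part*{Appendix}

\section{Missing Proof of Section~\ref{sec:prelim}}

\begin{proof}[Proof of Lemma~\ref{lem:structure}]
Each step makes exactly one arc tight. Indeed, when $X$ is processed, the values $y(Y)$ with $Y\subsetneq X$ are integer combinations of costs of arcs inside $X$. A tie between two arcs leaving $X$ would thus contradict genericity.

By induction, at any time the maximal processed sets and the unprocessed singletons partition $V\setminus T$. Each part is strongly connected by tight arcs. A processed part is left by exactly one tight arc, its exit, and an unprocessed part by none. So the next set to be processed is either an unprocessed singleton or the union of the parts along a cycle of exits.

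(i) By the preceding paragraph, the sets of $\F_T$ inside any $X\in\F_T$ form a nest that occurs. Conversely, if a nest on $X\subseteq V\setminus T$ occurs, then processing its members is the beginning of a run of the algorithm. No proper subset of $X$ is processed later, because $X$ is already strongly connected. By Lemma~\ref{lem:fulk}, the members are exactly the sets of $\F_T$ inside $X$, with the same values and exits. These are computed from the arcs with tails in $X$ alone.

(ii) At the end of the algorithm, each maximal set is left by exactly one tight arc, and these arcs form no cycle. Following them from $u$ gives a route that occurs, and its sets contain exactly the non-sinks reachable from $u$ by tight arcs. Conversely, a route that occurs is the beginning of a run after which all its voters reach $T$ by tight arcs. They are never processed again, so its sets $X_i$ are maximal and the route is unique. By Lemma~\ref{lem:fulk}, the min-cost branching leaves each maximal set through its exit only. So the path from every voter of the route ends where the route ends.

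(iii) By (i), arcs that are tight for $T$ are tight for $S$. So $w=\rep_T(u)$ is reachable from $u$ by arcs that are tight for $S$, and (ii) gives $\rep_S(u)=\rep_S(w)$. If $w\notin S$, then $w\in R_S(u)\cap T$. If $w\in S$, then the route from $u$ to $T$ is also its route to $S$, so $R_S(u)$ avoids $T$.
\end{proof}

\section{Missing Proof of Section~\ref{sec:lower}}

We use two standard facts.
\begin{itemize}
\item[(F1)] Give each of $M$ vertices three half-edges, where $M$ is even, and match the half-edges uniformly at random. With probability bounded away from zero as $M\to\infty$, the resulting graph is simple, connected, and has diameter at most $3\ln M$ \citep{Boll,BF}.
\item[(F2)] Let $Z_0=0,Z_1,\dots$ be a random walk whose steps have mean zero and finite positive variance. There is a constant $C'$, depending on the step distribution, such that $\Prob[\max_{j<J}Z_j\le t]\le C'(1+t)/\sqrt J$ for all $t\ge0$ and $J\ge1$ \citep{Kozlov}.
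\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $q$ be a large even integer and $M=q^4$. The \emph{core} consists of $M$ voters joined by a random matching of half-edges, and $\mathcal H$ denotes the event in (F1). To each of $q^3$ fixed core voters, called \emph{bases}, attach a \emph{tail}: a path of $q^2$ new voters. Then $n=q^4+q^5$, so $pq^2\ln^2n\to0$ and $pM\to\infty$. We let core voters rank their half-edges, together with their tail if they have one. Casting decisions and costs are then independent of the matching.

We show that two independent, uniformly random voters have the same representative with probability $1-o(1)$, conditionally on $\mathcal H$. It follows that for some fixed core in $\mathcal H$ we have $\Ex\sum_s(\pi_s/n)^2\to1$. This proves the theorem, since $W/n\ge\sum_s(\pi_s/n)^2$.

With probability $1-o(1)$, the two voters lie on different tails, and these tails contain no casting voter. Each of the two then shares her representative with her base. It therefore suffices to show, for two fixed distinct bases $u$ and $u'$, that
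\begin{equation}\label{eq:goal}
\Prob[\mathcal H\text{ and }\rep_S(u)\ne\rep_S(u')]=o(1).
\end{equation}

\emph{Marked voters.} Let $\mathcal D$ be the event that some core voter casts and all costs are at most $C''\ln n$. By smoothness, $\Prob[\mathcal D]\to1$ for a suitable constant $C''$. On $\mathcal H\cap\mathcal D$, every core voter has a path to $S$ of cost at most $\tau=3C''\ln^2n$, and hence depth at most $\tau$.

For a base $v=x_0$ with tail $x_1,x_2,\dots$, put
\[
Z_j=\sum_{i=1}^j\big(c(x_i,x_{i+1})-c(x_i,x_{i-1})\big).
\]
The steps are independent and identically distributed. They are symmetric because rankings are uniform, and they have finite positive variance by smoothness. Call a core voter \emph{marked} if she casts, or if she is a base whose tail has a first casting voter $x_J$ (with $J\ge1$) and $\max_{j<J}Z_j\le\tau$. Marks do not depend on the matching. By (F2), a base is marked with probability at most
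\[
p+\sum_{J\le q^2}p\,C'(1+\tau)/\sqrt J=O(p\tau q)=o(1).
\]
So the expected number of marked voters is $pM+q^3\cdot O(p\tau q)=O(p\tau M)$.

Suppose that $\mathcal H\cap\mathcal D$ holds and that the representative of some core voter lies on the tail of $v$. The min-cost branching then contains the path $x_0,x_1,\dots,x_J$. For any $j<J$, making $v$ a sink and letting $x_1,\dots,x_j$ point backwards saves at least $Z_j$. By \eqref{eq:depth}, $Z_j\le\varphi_S(v)\le\tau$, so $v$ is marked. Thus, on $\mathcal H\cap\mathcal D$, an exploration from the core cannot end before it has discovered a marked voter.

\emph{Two explorations.} Fix the casting decisions and costs, and reveal the matching during the exploration as follows. Among the arcs from the active set that are not known to stay inside it, take the one of least reduced cost. If it is an unmatched half-edge, \emph{reveal} its partner. If the partner lies in the active set, discard the arc and repeat. Otherwise the arc is the exit. Each revealed partner is uniform among the other unmatched half-edges.

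Since $p\tau q^2\to0$, we can choose an integer $N\le q^3$ with $N/q^2\to\infty$ and $Np\tau\to0$. Explore from $u$ until $N$ reveals have been made. Then explore from $u'$ until $N$ more reveals have been made, or until a voter discovered from $u$ is met. An exploration also stops if it finds a casting voter or has no arc left, and the latter cannot happen on $\mathcal H\cap\mathcal D$. Each of the following events has probability $o(1)$.
\begin{itemize}
\item[(a)] One of $u,u'$ is marked, or some reveal hits a marked voter. The expected number of such reveals is $O(Np\tau)$.
\item[(b)] More than $N/10$ reveals of the first exploration hit a voter it has already discovered. Each reveal does so with probability $O(N/M)=o(1)$, and Markov's inequality applies.
\item[(c)] Both explorations make $N$ reveals, (b) does not happen, and the explorations do not meet. In this case the first exploration finds at least $0.9N$ core voters and matches $2N$ half-edges, which leaves at least $0.7N$ unmatched half-edges at these voters. Each reveal of the second exploration hits one of them with probability at least $N/(5M)$. So (c) has probability at most $\exp(-N^2/(5M))=o(1)$.
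\end{itemize}
If $\mathcal H\cap\mathcal D$ holds and (a) does not, then neither exploration finds a casting voter. If (b) and (c) also fail, the explorations meet. Some voter is then reachable by tight arcs from both $u$ and $u'$, so they have the same representative by Lemma~\ref{lem:structure}(ii). This proves \eqref{eq:goal}.
\end{proof}

\end{document}
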